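\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[plainpages=false]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ep}{\epsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title{Rational curves and ancient K\"ahler Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yu Li's classification of the complete, $\kappa$-noncollapsed, ancient K\"ahler Ricci flows with nonnegative bisectional curvature. No curvature bound is assumed. The proof rests on the area and the degree of rational curves.
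\end{abstract}

\section{Introduction}

This paper concerns ancient solutions to the K\"ahler Ricci flow, that is, families of K\"ahler metrics $g(t)$, $t\in(-\infty,0]$, on a fixed complex manifold $M^m$ such that
\begin{align*}
\partial_t g(t)=-2\Rc(g(t)).
\end{align*}
By the work of Perelman \cite{Pe}, the ancient solutions that model finite time singularities on closed manifolds are $\kappa$-noncollapsed (Definition \ref{def:flow}). We consider those with nonnegative bisectional curvature, written $BK\ge0$.

Ni \cite{Ni} classified the shrinking solitons in this class. He also adapted Perelman's blow-down construction to show that every nonflat solution with bounded curvature has an asymptotic shrinker. Deng and Zhu proved that the steady solitons in the class are flat \cite{DZa}, and used this to classify the compact solutions \cite{DZb}; see also Li and Ni \cite{LN} for compact solutions of Type-I. Cho and Li \cite{CL} treated complex surfaces. The general case is the following theorem of Yu Li \cite[Theorem 1.1]{Li}.

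\begin{thm}\label{thm:main}
Every complete, $\kappa$-noncollapsed, ancient K\"ahler Ricci flow $(M^m,g(t))_{t\le0}$ with $BK\ge0$ is isometrically biholomorphic to a product $N^k\times\C^{m-k}$, with $N$ a compact Hermitian symmetric space.
\end{thm}

The proof in \cite{Li}, which is the only earlier one we know, has four parts. Riemannian Type-I $\kappa$-solutions with weakly PIC$_2$ are classified by gluing local fibrations. A maximum principle improves $BK\ge0$ to weakly PIC$_2$. The theorem of Deng and Zhu on steady solitons gives the Type-I bound when the curvature is bounded. Finally, a canonical neighborhood theorem shows that the curvature is indeed bounded.

Our purpose is to prove Theorem \ref{thm:main} without any of these four parts. An asymptotic shrinker contains rational curves. Since $BK\ge0$, these curves survive small changes of the complex structure, so they appear in $M$ itself. The complex structure of $M$ does not depend on time, and hence a curve found at one time can be measured at any other. We use this twice.

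The first use concerns area. A rational curve loses area at a rate of at least $8\pi$, so its area at time $t<0$ exceeds $8\pi|t|$. If $|t|R$ were unbounded, a blow-up would produce curves of much smaller area. Thus one argument gives both the boundedness of the curvature and the Type-I estimate (Theorem \ref{thm:type1}).

The second use concerns degree. An irreducible solution that is not symmetric has $BK>0$, so all its rational curves have degree at least $m+1$. An asymptotic shrinker covered by $N^k\times\C^{m-k}$ supplies a curve of degree at most $k+1$. Hence $k=m$ and $M$ is compact. Perelman's entropy, evaluated on a constant function, then shows that the metric is Einstein.

The main external input is Ni's description of asymptotic shrinkers (Theorem \ref{thm:ni}), whose Riemannian counterpart is also an input in \cite{Li}. Besides classical facts, we use the strong maximum principle for the bisectional curvature, Cao's Harnack inequality, and Kotschwar's theorem that the flow preserves products in both time directions. Each is stated where it is needed. No result of \cite{Li,CL,DZa,DZb} is used.

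Several of the ideas have precedents. The lower bound for the degree comes from the solutions of the Frankel conjecture by Mori \cite{Mo} and Siu and Yau \cite{SY}. Cifarelli, Conlon and Deruelle \cite{CCD} used deformations of holomorphic spheres to study singularity models on K\"ahler surfaces. The curvature bound in \cite{Li} also has a cohomological source, but there the K\"ahler form compares fibers at different places in one time slice, while we follow one curve through time. Lemma \ref{lem:pos} is due to Gu \cite{Gu}. Entropy monotonicity is used for compact solutions in \cite{DZb}, together with forward convergence to the Fubini--Study metric. We replace that convergence by the cohomological value of the entropy on constants; compare \cite{TZZZ}. The final appeal to Kobayashi's theorem follows \cite{Li}.

Section 2 constructs the rational curves, and Section 3 contains the proof of Theorem \ref{thm:main}. Section 4 comments on the scope of the method.

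\section{Rational curves in $\kappa$-solutions}

Manifolds are connected and dimensions are complex unless stated otherwise. Compact Hermitian symmetric spaces are of compact type, and may be a point. We write $R$ for the Riemannian scalar curvature, $\omega$ for the K\"ahler form and $\rho$ for the Ricci form. Thus $[\rho]=2\pi c_1(M)$, and the flow reads $\partial_t\omega=-2\rho$. For $Z,W\in T^{1,0}_xM$ we put $B(Z,W)=\Rm(Z,\bar Z,W,\bar W)$, with the sign that is positive on $\CP^m$. The condition $BK\ge0$ means $B\ge0$, and $BK>0$ means that $B>0$ on nonzero vectors. Recall that $BK\ge0$ implies
\begin{align}
\Rc\ge0\quad\text{and}\quad|\Rm|\le C(m)R.\label{eq:basic}
\end{align}
Smooth pointed convergence of K\"ahler manifolds includes convergence of the complex structures. As these are parallel, this can always be arranged by passing to a subsequence.

\begin{defn}\label{def:flow}
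Let $(M^m,g(t))$ be a complete ancient K\"ahler Ricci flow, and let $\kappa>0$.
\begin{enumerate}[label=(\roman*)]
\item The flow is $\kappa$-noncollapsed if $|B_{g(t)}(x,r)|_{g(t)}\ge\kappa r^{2m}$ whenever $R(\cdot,t)\le r^{-2}$ on $B_{g(t)}(x,r)$.
\item It is a $\kappa$-solution if, in addition, $BK\ge0$ and the curvature is bounded on the whole spacetime.
\end{enumerate}
\end{defn}

By a shrinker we mean a complete K\"ahler manifold with $\Rc+\Hess f=\lambda g$ for a smooth function $f$ and a constant $\lambda>0$. Part (i) below is \cite[Proposition 11.2]{Pe}, in the K\"ahler form given in \cite[Section 1]{Ni}. Part (ii) is \cite[Theorem 3]{Ni}.

\begin{thm}[Perelman, Ni]\label{thm:ni}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For any nonflat $\kappa$-solution $(M^m,g(t))$, there are $t_i\to-\infty$ and $x_i\in M$ such that $(M,|t_i|^{-1}g(t_i),x_i)$ converges smoothly to a nonflat shrinker with $BK\ge0$, called an asymptotic shrinker.
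\item The universal cover of a nonflat shrinker of dimension $m$ with $BK\ge0$ is isometrically biholomorphic to $N^k\times\C^{m-k}$, where $k\ge1$ and $N$ is a compact Hermitian symmetric space.
\end{enumerate}
\end{thm}

\begin{defn}
A rational curve in a K\"ahler manifold $(M,g)$ is a nonconstant holomorphic map $u:\CP^1\to M$. Its area and degree are
\begin{align*}
\Area_g(u)=\int_{\CP^1}u^*\omega>0,\qquad \deg u=\frac1{2\pi}\int_{\CP^1}u^*\rho\in\mathbb Z.
\end{align*}
\end{defn}

The degree does not depend on the metric. Along a K\"ahler Ricci flow we therefore have
\begin{align}
\Area_{g(t)}(u)=\Area_{g(0)}(u)-4\pi t\deg u.\label{eq:area}
\end{align}
The next three lemmas are classical, and we include their short proofs.

\begin{lem}\label{lem:deg}
Let $u$ be a rational curve in a K\"ahler manifold $M^m$ with $BK\ge0$. Then $H^1(\CP^1,u^*T^{1,0}M)=0$ and $\deg u\ge2$. If $BK>0$, then $\deg u\ge m+1$.
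\end{lem}

\begin{proof}
By Grothendieck's theorem, $E:=u^*T^{1,0}M=\bigoplus_{j=1}^m\mathcal O(a_j)$, and $\deg u=\sum a_j$. In a local coordinate $z$, the curvature of $E$ on a vector $W$ is $B(\partial_zu,W)\ge0$. Each $\mathcal O(a_j)$ is a holomorphic quotient of $E$, and curvature does not decrease on passing to a quotient. Hence $a_j\ge0$ for all $j$, which gives $H^1(\CP^1,E)=0$. If $BK>0$, the curvature of each quotient is positive wherever $du\ne0$, so $a_j\ge1$ for all $j$. Finally, $du$ is a nonzero holomorphic homomorphism $\mathcal O(2)\to E$, so some $a_j\ge2$.
\end{proof}

\begin{lem}\label{lem:stable}
Suppose that pointed K\"ahler manifolds $(M_i,g_i,J_i,x_i)$ converge smoothly to $(X,g,J,x)$, and that $X$ has $BK\ge0$. Let $u$ be a rational curve in $X$. Then for all large $i$ there are rational curves $u_i$ in $M_i$ with
\begin{align*}
\deg u_i=\deg u\quad\text{and}\quad\Area_{g_i}(u_i)\to\Area_g(u).
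\end{align*}
\end{lem}

\begin{proof}
Identify a precompact neighborhood $U$ of $u(\CP^1)$ with an open subset of $M_i$, so that $(g_i,J_i)\to(g,J)$ smoothly on $U$. Let $j$ be the complex structure of $\CP^1$, fix $p>2$, and consider the equation
\begin{align*}
dv+J'\circ dv\circ j=0
\end{align*}
for $v\in W^{1,p}(\CP^1,U)$, with the almost complex structure $J'$ as a parameter. At the solution $(u,J)$, the linearization in $v$ is twice the operator $\bar\partial$ of $u^*T^{1,0}X$; see \cite[Sections 3.1 and 3.3]{MS}. This operator is Fredholm, and it is surjective by Lemma \ref{lem:deg}. The implicit function theorem gives $J_i$-holomorphic maps $u_i$, for large $i$, with $u_i\to u$ in $W^{1,p}$. Hence $\int u_i^*\omega_i\to\int u^*\omega>0$ and $\int u_i^*\rho_i\to\int u^*\rho$. So the $u_i$ are eventually nonconstant, and their degrees, being integers, eventually equal $\deg u$.
\end{proof}

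\begin{lem}\label{lem:line}
A compact Hermitian symmetric space $N^k$ with $k\ge1$ contains a rational curve of degree at most $k+1$.
\end{lem}

\begin{proof}
Let $H>0$ be the maximum of the holomorphic sectional curvature, attained at a unit vector $Z\in T^{1,0}_xN$. For any unit vector $W\perp Z$ and $s\in\C$,
\begin{align*}
B(Z+sW,Z+sW)\le H(1+|s|^2)^2,
\end{align*}
with equality at $s=0$. The terms of first order give $\Rm(Z,\bar Z,Z,\bar W)=0$. After averaging over $\arg s$, those of second order give $4B(Z,W)\le2H$. Hence $\Rc(Z,\bar Z)\le(k+1)H/2$.

By the first order identity, the real plane determined by $Z$ is invariant under the curvature tensor. It is therefore tangent to a complete totally geodesic surface $\Sigma$ \cite[Chapter IV, Theorem 7.2]{He}. Since $J$ and $\Rm$ are parallel, $\Sigma$ is a complex curve of constant curvature $H$, on which $\rho\le\frac{k+1}2H\omega$. Thus $\Sigma$ is a sphere of area $4\pi/H$, and $\int_\Sigma\rho\le2\pi(k+1)$.
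\end{proof}

Combining these facts gives the main result of the section.

\begin{prop}\label{prop:curve}
Every nonflat $\kappa$-solution $(M^m,g(t))$ contains a rational curve. If an asymptotic shrinker has universal cover $N^k\times\C^{m-k}$, the curve can be chosen of degree at most $k+1$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:ni}, an asymptotic shrinker exists and has a universal cover of this form, with $k\ge1$. Take the curve of Lemma \ref{lem:line} in $N\times\{0\}$ and project it to the shrinker. This preserves its degree. Now apply Lemma \ref{lem:stable} to the sequence $(M,|t_i|^{-1}g(t_i),x_i)$.
\end{proof}

\section{Proof of the main theorem}

\subsection{The area of rational curves gives the Type-I bound}

\begin{thm}\label{thm:type1}
Let $(M^m,g(t))_{t\le0}$ be as in Theorem \ref{thm:main}. Then there is a constant $C_0>0$ such that $R\le C_0/|t|$ on $M\times(-\infty,0)$.
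\end{thm}

\begin{proof}
Suppose that $|t|R$ is unbounded. Perelman's point-picking argument gives, for each integer $i\ge1$, a point $(x_i,t_i)$ such that $Q_i:=R(x_i,t_i)$ satisfies
\begin{align}
|t_i|Q_i\ge i\quad\text{and}\quad R\le4Q_i\ \text{ on }\ B_{g(t_i)}(x_i,iQ_i^{-1/2})\times[t_i-iQ_i^{-1},t_i].\label{eq:pick}
\end{align}
We recall why this needs no curvature bound. Start at a point $(y_0,s_0)$ satisfying the first condition. If $(y_l,s_l)$ violates the second, choose $(y_{l+1},s_{l+1})$ in the corresponding parabolic neighborhood with $R(y_{l+1},s_{l+1})>4R(y_l,s_l)$. The first condition persists, since $s_{l+1}\le s_l$. As $\Rc\ge0$, we have $g(s_l)\ge g(0)$, so both $d_{g(0)}(y_l,y_{l+1})$ and $s_l-s_{l+1}$ are $O(2^{-l})$. By completeness, an infinite sequence $(y_l,s_l)$ would converge in $M\times(-\infty,0)$, although $R(y_l,s_l)\to\infty$. So the process stops.

Set $g_i(t)=Q_ig(t_i+Q_i^{-1}t)$ for $t\le0$. By \eqref{eq:basic}, \eqref{eq:pick} and the noncollapsing, the local form of Hamilton's compactness theorem applies; see \cite{Ha} and \cite[Appendix E]{KL}. A subsequence of $(M,g_i(t),x_i)$ converges smoothly to an ancient K\"ahler Ricci flow $(M_\infty,g_\infty(t),x_\infty)_{t\le0}$ with $g_\infty(0)$ complete. The limit is $\kappa$-noncollapsed, with $BK\ge0$, $R\le4$ and $R(x_\infty,0)=1$. Its earlier slices are complete because $g_\infty(t)\ge g_\infty(0)$. It is thus a nonflat $\kappa$-solution.

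By Proposition \ref{prop:curve}, $M_\infty$ contains a rational curve. Lemma \ref{lem:stable} then gives rational curves $u_i$ in $M$ with $\Area_{g_i(0)}(u_i)$ bounded. But $\deg u_i\ge2$ by Lemma \ref{lem:deg}, so \eqref{eq:area} yields
\begin{align*}
\Area_{g_i(0)}(u_i)=Q_i\,\Area_{g(t_i)}(u_i)\ge8\pi|t_i|Q_i\ge8\pi i,
\end{align*}
a contradiction.
\end{proof}

In particular, the flow is a $\kappa$-solution on $(-\infty,t_0]$ for every $t_0<0$, and
\begin{align}
|B_{g(t)}(x,r)|_{g(t)}\ge\kappa r^{2m}\quad\text{for all }x\in M,\ r>0\text{ and }t\le-C_0r^2.\label{eq:vol}
\end{align}

\subsection{The degree of rational curves settles the irreducible case}

We use the following form of the strong maximum principle of Brendle and Schoen \cite{BS}. \emph{For a K\"ahler Ricci flow with $BK\ge0$ on an open time interval, the set of pairs $(Z,W)$ with $B(Z,W)=0$ is invariant under parallel transport in each time slice.} This is a local statement; see \cite[Appendix]{Wi} or \cite[Section 2]{Gu}.

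\begin{lem}\label{lem:pos}
Let $(M^m,g(t))_{t<0}$ be a simply connected, complete K\"ahler Ricci flow with $BK\ge0$. If $g(t_0)$ is irreducible and not symmetric, then it has $BK>0$.
\end{lem}

\begin{proof}
The metric $g(t_0)$ is not flat, so $R\not\equiv0$ by \eqref{eq:basic}. By Berger's theorem \cite[Chapter 10]{Be}, its holonomy group is $\mathrm U(m)$, $\mathrm{SU}(m)$ or $\mathrm{Sp}(m/2)$. The last two force $\Rc=0$, so it is $\mathrm U(m)$.

Suppose that $B(Z,W)=0$ for some nonzero $Z,W$. By parallel transport, we may place this pair at a point where $R>0$, and then $B(AZ,AW)=0$ for all $A\in\mathrm U(m)$. However, the average of $\Rm$ over $\mathrm U(m)$ has constant holomorphic sectional curvature and scalar curvature $R>0$. It is therefore positive on the pair $(Z,W)$, a contradiction.
\end{proof}

Next we recall the logarithmic Sobolev inequality of Bakry and \'Emery \cite[Theorem 5.7.4]{BGL}. On a closed manifold of real dimension $n\ge2$ with $\Rc\ge Kg$, $K>0$, and normalized volume measure $\nu$, every smooth $h>0$ with $\int h\,d\nu=1$ satisfies
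\begin{align}
\int h\log h\,d\nu\le\frac{n-1}{2nK}\int\frac{|\nabla h|^2}h\,d\nu.\label{eq:lsi}
\end{align}

\begin{lem}\label{lem:entropy}
Let $(M^m,g(t))_{t\le t_0}$ be a compact ancient K\"ahler Ricci flow with $[\omega(t_0)]=2\tau_0[\rho]$ for some $\tau_0>0$. Suppose that, for some $t_i\to-\infty$, rescalings of $(M,g(t_i))$ converge smoothly to a compact Einstein manifold with positive scalar curvature. Then $g(t_0)$ is Einstein.
\end{lem}

\begin{proof}
Put $\tau=\tau_0+t_0-t$, so that $[\omega(t)]=2\tau[\rho]$. Let $V=V(t)$ be the volume and $\nu$ the normalized volume measure of $g(t)$. Since $R\,\omega^m=2m\,\rho\wedge\omega^{m-1}$,
\begin{align}
\tau^{-m}V\ \text{ is constant}\quad\text{and}\quad\int\tau R\,d\nu=m.\label{eq:coh}
\end{align}
For $t\le t_0$, let $v=(4\pi\tau)^{-m}e^{-f}$ solve $\partial_tv=-\Delta v+Rv$ with $v(\cdot,t_0)=1/V(t_0)$. Set $h=Vv$, so that $\int h\,d\nu=1$. Perelman's entropy is
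\begin{align*}
\W(t)&=\int\big(\tau(R+|\nabla f|^2)+f-2m\big)h\,d\nu\\
&=\int\Big(\tau Rh+\tau\frac{|\nabla h|^2}h-h\log h\Big)d\nu+c,
\end{align*}
where $c=\log\big((4\pi\tau)^{-m}V\big)-2m$ is constant by \eqref{eq:coh}. By \cite[Section 3.1]{Pe},
\begin{align}
\W'(t)=2\tau\int\Big|\Rc+\Hess f-\frac g{2\tau}\Big|^2h\,d\nu\ge0.\label{eq:mono}
\end{align}
At time $t_0$ we have $h=1$, and so $\W(t_0)=m+c$.

At the times $t_i$, the ratio of the largest to the smallest Ricci eigenvalue over $M$ tends to $1$. The mean eigenvalue is $1/(2\tau)$ by \eqref{eq:coh}. Hence $\Rc\ge(1-\ep_i)g/(2\tau)$ at time $t_i$, with $\ep_i\to0$. Once $\ep_i\le1/(2m)$, inequality \eqref{eq:lsi} gives $\int h\log h\,d\nu\le\tau\int h^{-1}|\nabla h|^2d\nu$, and therefore
\begin{align*}
\W(t_i)\ge\int\tau Rh\,d\nu+c\ge(1-\ep_i)m+c.
\end{align*}
Since $\W$ is nondecreasing, it is identically $m+c$. As $f(\cdot,t_0)$ is constant, \eqref{eq:mono} shows that $\Rc=g/(2\tau_0)$ at time $t_0$.
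\end{proof}

\begin{prop}\label{prop:irr}
Let $(M^m,g(t))_{t<0}$ be a simply connected K\"ahler Ricci flow which is a $\kappa$-solution on $(-\infty,t_0]$ for every $t_0<0$. Then each irreducible time slice is Einstein and is a compact Hermitian symmetric space.
\end{prop}

\begin{proof}
Let $g(t_0)$ be irreducible, and hence nonflat. It suffices to show that $g(t_0)$ is Einstein. Indeed, the Einstein constant is then positive by \eqref{eq:basic}, and Theorem \ref{thm:ni}(ii) applies with a constant potential. Irreducible symmetric spaces are Einstein, so by Lemma \ref{lem:pos} we may assume that $g(t_0)$ has $BK>0$.

Let $X$ be an asymptotic shrinker, with universal cover $N^k\times\C^{m-k}$. Proposition \ref{prop:curve} gives a rational curve $u$ in $M$ of degree at most $k+1$. Applying Lemma \ref{lem:deg} with the metric $g(t_0)$, we find
\begin{align*}
m+1\le\deg u\le k+1.
\end{align*}
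Thus $k=m$ and $X$ is compact. As $X$ is a smooth limit of rescaled slices of $M$, the manifold $M$ is compact as well. The scalar curvature of $X$ is constant, so its potential has constant Laplacian and is constant. Hence $X$ is Einstein.

A compact K\"ahler manifold with $BK>0$ has $b_2=1$, by the Bochner formula \cite{GK}. Since $\rho(t_0)>0$, the class $[\omega(t_0)]$ is a positive multiple of $[\rho]$. Lemma \ref{lem:entropy} now shows that $g(t_0)$ is Einstein.
\end{proof}

\subsection{Products and quotients}

To pass to irreducible factors we use a theorem of Kotschwar \cite{Kot}, in the form stated in \cite[Section 4]{CK}. \emph{If one time slice of a complete Ricci flow with bounded curvature on a compact time interval is a Riemannian product $M_1\times M_2$, then the whole flow is a product of Ricci flows on $M_1$ and $M_2$.} We must also check that the factors are noncollapsed at all scales.

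\begin{lem}\label{lem:factor}
Let $(M^m,g(t))$ be as in Theorem \ref{thm:main}, and suppose that for $t<0$ it is the product of K\"ahler Ricci flows $(M_1^{m_1},g_1(t))$ and $(M_2^{m_2},g_2(t))$. Then $(M_1,g_1(t))_{t<0}$ is $\kappa'$-noncollapsed for some $\kappa'>0$.
\end{lem}

\begin{proof}
Let $R_1$ be the scalar curvature of $g_1$. By Theorem \ref{thm:type1}, $R_1\le C_0/|t|$. Cao's Harnack inequality \cite{Ca92,Ca97} implies that the scalar curvature of a complete ancient K\"ahler Ricci flow with bounded curvature and $BK\ge0$ is pointwise nondecreasing in time. So $\partial_tR_1\ge0$.

Suppose that $R_1(\cdot,t)\le r^{-2}$ on $\Omega=B_{g_1(t)}(x,r)$, and put $s=t-C_0r^2$. A ball in $M$ lies in the product of the balls of the same radius in the factors. Hence \eqref{eq:vol} and Bishop's inequality on $M_2$ give
\begin{align*}
|B_{g_1(s)}(x,r)|_{g_1(s)}\ge c(m)\kappa r^{2m_1}.
\end{align*}
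This ball is contained in $\Omega$, because $g_1(s)\ge g_1(t)$. On $\Omega\times[s,t]$ we have $R_1\le r^{-2}$, and the volume form evolves by $\partial_t\,dV=-R_1\,dV$. Therefore
\begin{equation*}
|\Omega|_{g_1(t)}\ge e^{-C_0}|\Omega|_{g_1(s)}\ge e^{-C_0}c(m)\kappa r^{2m_1}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The universal cover $(\tilde M,\tilde g(t))$ also satisfies the hypotheses, since each of its balls projects onto a ball of the same radius. Write the de Rham decomposition of $\tilde g(-1)$ as
\begin{align*}
\tilde M=N_1\times\dots\times N_l\times\C^{m-k},
\end{align*}
where the $N_j$ are irreducible K\"ahler manifolds. By Theorem \ref{thm:type1}, Kotschwar's theorem applies on every compact subinterval of $(-\infty,0)$. So for all $t<0$ the flow is a product of flows on these factors, and each $N_j$ stays irreducible. The last factor is a product of real lines and is therefore static.

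By Lemma \ref{lem:factor} and Proposition \ref{prop:irr}, each $N_j$ is Einstein and compact Hermitian symmetric for all $t<0$. It thus evolves by scaling, and
\begin{align}
\tilde g(t)=(b_1-2t)h_1\oplus\dots\oplus(b_l-2t)h_l\oplus g_{\C^{m-k}}\label{eq:form}
\end{align}
for constants $b_j$ and fixed symmetric metrics $h_j$ with $\Rc(h_j)=h_j$. By continuity, \eqref{eq:form} holds at $t=0$ too, and so $b_j>0$. Set $N=N_1\times\dots\times N_l$. It remains to show that the deck group $\Gamma$ is trivial.

We first show that $\Gamma$ is finite. Fix $\tilde x\in\tilde M$ over $x\in M$, and let $F\subset\Gamma$ be any finite subset. We work at time $t=-C_0r^2$ with $r\ge1$. By \eqref{eq:form}, the diameter of $N$ is at most $Dr$, with $D$ independent of $r$ and $F$, while the Euclidean factor is fixed. Hence $d_{\tilde g(t)}(\tilde x,\gamma\tilde x)\le(D+1)r$ for all $\gamma\in F$, once $r$ is large. Every point of $B_{g(t)}(x,r)$ then has at least $|F|$ preimages in $B_{\tilde g(t)}(\tilde x,(D+2)r)$. From \eqref{eq:vol} and Bishop's inequality,
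\begin{align*}
|F|\,\kappa r^{2m}\le C(m)(D+2)^{2m}r^{2m}.
\end{align*}
This bound on $|F|$ does not depend on $F$, so $\Gamma$ is finite.

The elements of $\Gamma$ preserve the kernel of $\Rc$ and its orthogonal complement, so they act separately on $N$ and $\C^{m-k}$. Being finite, $\Gamma$ fixes the barycenter $z$ of an orbit in $\C^{m-k}$. It therefore acts freely on $N\times\{z\}$ by holomorphic isometries. The quotient is a point or a compact K\"ahler manifold with positive Ricci curvature. Such a manifold is simply connected by Kobayashi's theorem \cite{Kob}. Hence $\Gamma$ is trivial and $M=N\times\C^{m-k}$.
\end{proof}

\section{Further discussion}

Section 2 alone recovers the theorem of Deng and Zhu \cite{DZa} that eternal $\kappa$-solutions are flat. Indeed, a nonflat one would contain a rational curve, and by \eqref{eq:area} its area would become negative in finite time.

The complex structure is essential to the method. The Bryant soliton in real dimension three has asymptotic shrinker $S^2\times\mathbb R$ but contains no closed minimal surface, so Lemma \ref{lem:stable} has no analogue for minimal spheres. In particular, we do not reprove the second theorem of \cite{Li}, which classifies Riemannian Type-I solutions with weakly PIC$_2$.

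\end{document}
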